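# Group classification of evolution equations of arbitrary order and the maximal symmetry of quasilinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify real analytic evolution equations in one spatial variable by their Lie point symmetries, with no restriction on the order of the equation or on the dimension of the algebra. This completes the classification of fourth-order quasilinear equations, which was known for solvable algebras of dimension at most four. We then prove that a non-linearizable quasilinear equation of order $n\ge3$ has at most $n+3$ independent point symmetries, and we list all equations attaining this bound. Over $\mathbb C$ we do the same for contact symmetries, where the known bound was $n+5$.

## 1. Introduction

This article deals with the Lie symmetries of quasilinear evolution equations
$$u_t=F(t,x,u,u_1,\dots,u_{n-1})\,u_n+G(t,x,u,u_1,\dots,u_{n-1}),\qquad F\ne0,\tag{1}$$
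where $u_j=\partial^ju/\partial x^j$. We study them inside the wider class
$$u_t=H(t,x,u,u_1,\dots,u_n),\qquad H_{u_n}\neq0,\quad n\ge2.\tag{2}$$
For $n=4$, class (1) includes the Kuramoto–Sivashinsky, Swift–Hohenberg and thin film equations.

The algebraic method of Zhdanov and Lahno [2] builds realizations of abstract Lie algebras one dimension at a time. It was applied to (1) with $n=2$ in [3]. For $n=3$, non-solvable algebras were treated in [4], and solvable algebras of dimension at most five in [5]. For $n=4$, Huang, Qu and Zhdanov [1] considered semi-simple algebras and solvable algebras of dimension at most four. In arbitrary order, classifications are known for particular classes, such as linear equations [9] and the equations $u_t=f(u_n)$ and $u_t+uu_1=f(u_n)$ [8].

The strongest general result is due to Magadeev [7], following Sokolov [6]; see also the account in [8]. Over $\mathbb C$, an equation (2) is either contact equivalent to a linear one or has at most $n+5$ independent contact symmetries. The bound is attained by $u_t=u_n^{(1-n)/(1+n)}$. Magadeev also listed the finite-dimensional complex contact symmetry algebras. Real point equivalence, the relation used in [1–5], is finer than complex contact equivalence.

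Our results are the following.

* Theorems 1–3 give explicit normal forms, under real point transformations, for all equations (2) admitting a finite-dimensional Lie algebra.
* Theorem 4 shows that the sharp bound for class (1) is $n+3$, and lists the extremal equations for every $n\ge3$.
* Theorem 5 does the same for contact symmetries over $\mathbb C$.

As in [7], we separate the action on $t$ from the symmetries fixing $t$ and use Lie's classifications of vector fields. We take the real list from [10]. The description of invariant flows by differential invariants is that of [11, 12]. The main step here is to realize every outer derivation of every planar algebra by an explicit differential function. This accounts for the time dependence of the symmetries and makes lists of abstract solvable algebras unnecessary.

Section 2 reduces the problem to the plane. Sections 3 and 4 contain the classification, and Section 5 is devoted to quasilinear equations.

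## 2. Preliminary group analysis of Eq. (2)

All functions are analytic and all statements are local, so we pass to smaller open sets when needed. Over $\mathbb R$, logarithms and non-integer powers are taken of absolute values. We write $D$ for the total $x$-derivative. A linear equation may be inhomogeneous.

The point transformations between equations (2) are [6, 7]
$$\bar t=T(t),\qquad \bar x=X(t,x,u),\qquad \bar u=U(t,x,u).$$
For contact transformations, $X$ and $U$ may also depend on $u_1$. In both cases the chain rule gives
$$\bar H_{\bar u_n}=H_{u_n}(DX)^n/\dot T.\tag{3}$$
Thus class (1) is preserved by point transformations, and by contact transformations if $n\ge3$.

Differential functions form a Lie algebra under the bracket
$$[P,Q]=\sum_j\big(Q_{u_j}D^jP-P_{u_j}D^jQ\big).$$
We identify a field $V=\xi\partial_x+\eta\partial_u$ with its characteristic $\eta-\xi u_1$, and denote its prolonged action by $V(\cdot)$. Then
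$$[V,Q]=V(Q)-(\eta_u-\xi_uu_1)Q,\qquad [V,fQ]=V(f)Q+f[V,Q].\tag{4}$$
The point symmetries of (2) are the fields $\tau(t)\partial_t+V$ satisfying the classifying equation
$$V_t=(\tau H)_t+[V,H].\tag{5}$$

Let $\mathfrak g$ be a finite-dimensional Lie algebra of symmetries and let $\mathfrak g_0$ be its ideal $\tau=0$. Put $r=\dim\mathfrak g_0$ and $k=\dim\mathfrak g-r$. By Lie's classification on the line, $k\le3$, and we may assume that the components $\tau$ are the polynomials of degree less than $k$.

**Lemma 1.** *Restriction to a plane $t=t_0$ maps $\mathfrak g_0$ isomorphically onto an algebra $\mathfrak a_{t_0}$ of planar vector fields.*

*Proof.* If $V$ vanishes at $t_0$, repeated differentiation of $V_t=[V,H]$ shows that all its $t$-derivatives vanish there. Hence $V=0$. ∎

Write $\mathfrak a=\mathfrak a_0$, and let $\equiv$ denote equality modulo $\mathfrak a$.

**Lemma 2.** *If $k\ge1$, then in suitable coordinates $H_t=0$ and $[\mathfrak a,H]\subset\mathfrak a$. If $k\ge2$, there is a planar field $Z$ normalizing $\mathfrak a$ with*
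$$[Z,H]\equiv-H.\tag{6}$$
*If $k=3$, there is also a planar field $Y$ normalizing $\mathfrak a$ with*
$$[Y,H]\equiv2Z,\qquad [Z,Y]\equiv Y.\tag{7}$$
*Conversely, such data define a symmetry algebra of dimension $r+k$. Adding an element of $\mathfrak a$ to $H$ gives an equivalent equation.*

*Proof.* Straighten an element with $\tau=1$ to $\partial_t$, by a transformation that is the identity on $t=0$. Then $H_t=0$. Straightening $\partial_t+V$ instead, where $V\in\mathfrak g_0$, replaces $H$ by $H-V|_{t=0}$.

Take elements $V$, $t\partial_t+V'$ and $t^2\partial_t+V''$ of $\mathfrak g$, as far as they exist. Commuting them with $\partial_t$ shows that $V_t$, $V'_t$ and $V''_t-2V'$ lie in $\mathfrak g_0$. Put $Z=V'|_{t=0}$ and $Y=V''|_{t=0}$. Equation (5) at $t=0$ gives the relations involving $H$. The other relations hold because restriction to $t=0$ is a homomorphism on fields with $\tau(0)=0$.

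Conversely, the derivation $A=[\,\cdot\,,H]$ preserves the algebra $\mathfrak a+\langle H,Z,Y\rangle$. For $Q$ in this algebra write
$$e^{tA}Q=V(t)-\tau(t)H,\qquad V(t)\in\mathfrak a+\langle Z,Y\rangle.\tag{8}$$
Then $\tau\partial_t+V$ satisfies (5). ∎

## 3. Equations invariant under algebras of planar vector fields

### 3.1. The planar algebras

Let $W$ be an $m$-dimensional space of fields $f(x)\partial_u$. Let $L$ be the monic differential operator of order $m$ annihilating the functions $f$, and put $w=Lu$. We write $W=W_p$ if $L=p(D)$ has constant coefficients, and then $\nu$ denotes the multiplicity of $0$ as a root of $p$. We write $W=P_m$ if $L=D^m$. Since the Wronskian is nonzero, each endomorphism of $W$ is induced by a unique linear differential operator $M$ of order less than $m$.

We also use the notation
$$h_\alpha=x\partial_x+\alpha u\partial_u,\quad e_j=\frac{x^j}{j!}\partial_u,\quad K=x^2\partial_x+(m-1)xu\partial_u,\quad J=x\partial_u-u\partial_x,$$
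$$S[f]=\frac{D^2f}{f}-\frac32\Big(\frac{Df}{f}\Big)^2,\quad \theta=\arctan u_1,\quad q=(1+\epsilon u_1^2)^{1/2},\quad \chi=D^2\big(u_2^{-2/3}\big).$$
Here $\epsilon=1$, except in row 15 below. In that row $\Omega=1+\sigma(x^2+\epsilon u^2)$, and $(\epsilon,\sigma)$ is $(1,1)$, $(1,-1)$ or $(-1,1)$.

By [10], near a generic point every finite-dimensional real algebra of planar vector fields is equivalent to one in Table 1. In each row, $\mathcal D=\rho^{-1}D$. Unless stated otherwise, $m\ge1$. In row 5 we use $u\mapsto e^{cx}u$ to make the roots of $p$ sum to zero.

**Table 1.**

| No. | $\mathfrak a$ | $r$ | $\rho$ | $N$ | $\kappa$ |
|---|---|---|---|---|---|
| 1 | $W$; $m\ge0$ | $m$ | $1$ | $1$ | $w$ |
| 2 | $W,u\partial_u$ | $m+1$ | $1$ | $w$ | $Dw/w$ |
| 3 | $\partial_u,u\partial_u,u^2\partial_u$ | $3$ | $1$ | $u_1$ | $S[u_1]$ |
| 4 | $W_p,\partial_x$ | $m+1$ | $1$ | $1$ | $w$ |
| 5 | $W_p,\partial_x,u\partial_u$; $m\ge2$ | $m+2$ | $1$ | $w$ | $Dw/w$ |
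| 6 | $P_m,\partial_x,h_\alpha$; $\alpha\ne m$ | $m+2$ | $w^{1/(m-\alpha)}$ | $w\rho^{-m}$ | $\mathcal D\ln w$ |
| 7 | $P_m,\partial_x,h_m$ | $m+2$ | $Dw$ | $\rho^{-m}$ | $\mathcal D\ln\rho$ |
| 8 | $P_m,\partial_x,h_m+e_m$ | $m+2$ | $e^{-w}$ | $\rho^{-m}$ | $\mathcal Dw$ |
| 9 | $P_m,\partial_x,x\partial_x,u\partial_u$ | $m+3$ | $Dw/w$ | $w\rho^{-m}$ | $\mathcal D\ln\rho$ |
| 10 | $P_m,\partial_x,h_{(m-1)/2},K$; $m\ge0$ | $m+3$ | $w^{2/(m+1)}$ | $w\rho^{-m}$ | $\rho^{-2}S[\rho]$ |
| 11 | row 10 and $u\partial_u$; $m\ge0$ | $m+4$ | $S[w^{2/(m+1)}]^{1/2}$ | $w\rho^{-m}$ | $\mathcal D\ln(\rho^{m+1}/w^2)$ |
| 12 | row 3 and $\partial_x,x\partial_x,x^2\partial_x$ | $6$ | $S[u_1]^{1/2}$ | $u_1/\rho$ | $\rho^{-2}S[\rho]$ |
| 13 | $\partial_x,\partial_u,J+\alpha h_1$ | $3$ | $qe^{-\alpha\theta}$ | $q^2/\rho$ | $\mathcal D\theta$ |
| 14 | $\partial_x,\partial_u,J,h_1$ | $4$ | $D\theta$ | $q^2/\rho$ | $\mathcal D\ln(\rho/q)$ |
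| 15 | Killing fields of $\Omega^{-2}(dx^2+\epsilon\,du^2)$ | $3$ | $q/\Omega$ | $q^2/\rho$ | $q^{-3}\big(\Omega u_2+2\sigma(u-xu_1)(1+\epsilon u_1^2)\big)$ |
| 16 | Möbius algebra | $6$ | $\big(qD(u_2q^{-3})\big)^{1/2}$ | $q^2/\rho$ | $\rho^{-2}\big(S[\rho]-S[q]-\frac12(D\theta)^2\big)$ |
| 17 | equi-affine algebra | $5$ | $u_2^{1/3}$ | $u_2/\rho^2$ | $\chi$ |
| 18 | affine algebra | $6$ | $u_2^{1/3}\chi^{1/2}$ | $u_2/\rho^2$ | $\mathcal D\ln\chi$ |
| 19 | projective algebra | $8$ | $(u_2^{2/3}D\chi)^{1/3}$ | $u_2/\rho^2$ | $\rho^{-2}\big(S[\rho]-\frac34S[u_2^{2/3}]\big)$ |

For every $V\in\mathfrak a$ we have
$$V(\rho)=-\rho\,D\xi,\qquad V(\kappa)=0,\qquad [V,N]=0.$$
In rows 1–12 this follows from (4), the Möbius covariance of the Schwarzian derivative, and the identities
$$h_\alpha(u_m)=(\alpha-m)u_m,\qquad e_m(u_m)=1,\qquad K(u_m)=-(m+1)xu_m.$$
In rows 13–19, $\rho\,dx$ and $\kappa$ are the classical arc length and curvature of the corresponding geometry. The formulas for $N$ follow from $[V,q^2]=-q^2D\xi$ for conformal fields and $[V,u_2]=-2u_2D\xi$ for projective fields.

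Let $d$ be the order of $\kappa$, and put $\kappa_j=\mathcal D^j\kappa$. Rows 1–3 have the *additional invariant* $x$, and row 7 has the additional invariant $w$. In these four rows $d=r$, and in all others $d=r-1$.

On jets of large order $s$ the generic orbits have dimension $r$ [11, Ch. 5], so there are $s+2-r$ independent invariants. Hence every differential invariant is a function $\Phi$ of the $\kappa_j$ and the additional invariant, if there is one. By (4), the differential functions commuting with $\mathfrak a$ form the space
$$\mathcal C=\{N\Phi\}.$$

### 3.2. Outer derivations

Define a finite-dimensional space $\mathcal X$ by the following spanning sets. In the rows not mentioned, $\mathcal X=0$.

* Row 1: all $Mu$ with $MW\subset W$.
* Row 2: the same, with $M$ traceless on $W$.
* Row 4: $u_2,\dots,u_{m-1}$; $u$, unless $m=1$ and $\nu=0$; $x^\nu$ if $\nu\ge1$; $xu_1$ if $\nu=m$; $uu_1$ if $\nu=m=1$; $u_1^2$ if $\nu=m=2$.
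* Row 5: $u_2,\dots,u_{m-1}$; $xu_1$ if $\nu=m$.
* Row 6: $u$; $\ln w$ if $\alpha=0$.
* Row 7: $u$ and $x^m$; $uu_1$ if $m=1$; $u_1^2$ if $m=2$.
* Row 8: $x^m$.
* Row 10 with $m\ge1$: $u$.
* Row 11 with $m=0$: $u\ln(\rho/u^2)$.
* Rows 13 and 17: $u-xu_1$.

**Lemma 3.** *A differential function $Q$ satisfies $[\mathfrak a,Q]\subset\mathfrak a$ if and only if $Q\in\mathfrak a+\mathcal X+\mathcal C$. Moreover, $\mathcal X\cap(\mathfrak a+\mathcal C)=0$.*

*Proof.* Such a $Q$ induces a derivation of $\mathfrak a$, which is inner exactly when $Q\in\mathfrak a+\mathcal C$. By (4), $[\mathfrak a,\mathcal X]\subset\mathfrak a$. So we must show that $\mathcal X$ maps bijectively onto the space $\operatorname{Out}\mathfrak a$ of derivations modulo inner ones.

Let $\delta$ be a derivation and let $h\in\mathfrak a$. Since $[\operatorname{ad}h,\delta]$ is inner, we may assume that $\delta$ commutes with the semisimple part of $\operatorname{ad}h$. If $\operatorname{ad}h$ is semisimple, then $\delta h$ is central. This can be arranged for several commuting elements at once.

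*Rows 1 and 2.* We have $[f,Mu]=Mf$, which settles row 1. In row 2 take $h=u\partial_u$. Then $\delta h=0$, the map $\delta|_W$ is arbitrary, and the scalar maps are inner.

*Row 4.* For $W=P_1$ or $P_2$ the algebra is abelian or Heisenberg. Then $\operatorname{Out}\mathfrak a=gl(2)$, and the four listed functions induce a basis of it.

Otherwise $W$ is the only abelian ideal of codimension one. A derivation is then given by $B=\delta|_W$ and $\delta\partial_x=c\partial_x+f$, where $f\in W$ and $[B,D]=cD$. If $c\ne0$, then $D$ is nilpotent on $W$, so $\nu=m$ and $xu_1$ accounts for $c$. If $c=0$, then $B$ is a polynomial in $D$ of degree less than $m$, because $D$ is cyclic on $W$. The inner derivations are those with $c=0$, $B\in\langle D\rangle$ and $f\in DW$. The quotient $W/DW$ is zero if $\nu=0$ and is spanned by $Dx^\nu$ otherwise. This gives the list.

*Row 5.* Take $h=u\partial_u$. Then $\delta h=0$, $\delta\partial_x=c\partial_x+c'h$ and $[B,D]=cD-c'$. Taking traces gives $c'=0$, and we conclude as in row 4.

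*Rows 6–9.* The nilradical is $P_m+\langle\partial_x\rangle$, whose derivations were found in row 4. The functions inducing them are eigenvectors of $\operatorname{ad}h_\alpha$, with weights
$$u_j:\ -j,\qquad xu_1:\ 0,\qquad x^j:\ j-\alpha,\qquad uu_1:\ \alpha-1,\qquad u_1^2:\ \alpha-2.$$
In rows 6 and 7, the restriction of $\delta$ has weight zero and $\delta h_\alpha$ is central. The centre is nonzero only for $\alpha=0$. It is then $\langle\partial_u\rangle$, and $[h_0,\ln w]=-m$. This gives the two lists.

In row 9, $\delta$ kills $x\partial_x$ and $u\partial_u$ and has weight zero for both, so it is inner.

In row 8, $\delta$ commutes with $\operatorname{ad}h_m$. It maps $\mathfrak a$ into the nilradical, which has no vector of weight zero. Hence $\delta(h_m+e_m)=0$, and $\delta$ is induced by a function of weight zero commuting with $e_m$. These functions span $\langle h_m,e_m\rangle$.

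*Rows 13 and 14.* The derivation kills the listed linear fields and acts on the translations by a matrix commuting with $J$. It is therefore induced by $\langle J,h_1\rangle$.

*The remaining rows.* By Whitehead's lemma we may assume that $\delta$ vanishes on a Levi factor. This settles the semi-simple algebras. In rows 10, 11, 17 and 18, Schur's lemma shows that $\delta$ is scalar on $P_m$ or on the translations. This scalar is induced by $u\partial_u$ or $h_1$, respectively. If that field belongs to $\mathfrak a$, we may assume that its image is central. Its image can then be nonzero only in row 11 with $m=0$, where $[u\partial_u,\,u\ln(\rho/u^2)]=-2u$. ∎

### 3.3. The invariant equations

**Theorem 1.** *An equation (2) admitting a finite-dimensional algebra $\mathfrak g$ is point equivalent to*
$$u_t=E+N\Phi,\tag{9}$$
*where $N$ and the differential invariant $\Phi$ belong to a row of Table 1 with $r=\dim\mathfrak g_0$. The term $E$ is as follows.*

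1. *If $k\ge1$, then $E\in\mathcal X$, and $E$ and $\Phi$ do not depend on $t$.*
2. *If $k=0$, then $\Phi$ may depend on $t$. In rows 3–19, $E$ is a curve $E(t)\in\mathcal X$. In rows 1 and 2, $W$ consists of fields $f(t,x)\partial_u$ with nonzero Wronskian in $x$, and $E=Mu$, where $M$ has order less than $m$ and $Mf=f_t$ on $W$.*

*Conversely, these equations admit algebras of dimension $r+1$ and $r$, respectively.*

*Proof.* Case 1 follows from Lemmas 2 and 3. Let $k=0$.

Suppose first that all $\mathfrak a_t$ are intransitive and nonzero. Straighten to $\partial_u$ an element of $W$, or a nilpotent element in the case of $sl(2,\mathbb R)$. All elements of $\mathfrak g_0$ then have the form $\eta\partial_u$. After a shift of $u$, the commutation relations give rows 1–3 with $f=f(t,x)$. Equation (5) says that $H-Mu$ commutes with $\mathfrak a_t$, where $M=0$ in row 3. This is (9).

Now suppose that $\mathfrak a_t$ is transitive, and let $\mathfrak s(t)\subset\mathfrak g_0$ be the isotropy algebra of a point $(t,x_0,u_0)$. An abstract algebra has finitely many inequivalent realizations in rows 4–19. Indeed, its adjoint eigenvalues determine $\alpha$ and $p$ up to finitely many choices and a scaling of $x$.

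Hence the curve $\mathfrak s(t)$ lies in finitely many orbits of $\operatorname{Aut}\mathfrak g_0$. These orbits are locally closed submanifolds of a Grassmannian. So on some interval $\mathfrak s(t)=\gamma(t)\mathfrak s(t_0)$, where $\gamma$ is an analytic curve of automorphisms.

Choose $v_1,v_2$ spanning a complement of $\mathfrak s(t_0)$. Introduce new coordinates $x,u$ on each plane by
$$\exp\big(x\gamma(t)v_1\big)\exp\big(u\gamma(t)v_2\big)\cdot(t,x_0,u_0).$$
In these coordinates, the restriction of $\gamma(t)v$ to the plane at time $t$ is independent of $t$, for every $v\in\mathfrak g_0$. Thus $\mathfrak a_t$ is a fixed algebra $\mathfrak a$, which we bring to the form in Table 1.

Equation (5) gives $[\mathfrak a,H]\subset\mathfrak a$ for each $t$, so Lemma 3 applies. The local group of $\mathfrak a$ fixes $\mathcal C$ and fixes $\mathcal X$ modulo $\mathfrak a$. Solving an ordinary differential equation on this group gives a $t$-dependent transformation that removes the component of $H$ in $\mathfrak a$.

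The converse is immediate in rows 1 and 2. In the other rows, $V_t=[V,H]$ is a linear ordinary differential equation in $\mathfrak a$, and it has $r$ independent solutions. ∎

**Corollary 1.** *An equation (2) with an infinite-dimensional point symmetry algebra is point equivalent to a linear equation.*

*Proof.* Take $n+7$ independent symmetries. By Magadeev's theorem, the complexified equation is contact equivalent to a linear one. By (3), the contact symmetries of a linear equation are point symmetries. Among them, the superposition symmetries form an abelian ideal with $\tau=0$ and codimension at most six (Lie's theorem for $n=2$; see [9] for $n>2$).

So the real span of our symmetries contains an abelian algebra with $k=0$ and $r=n+1\ge3$. It belongs to row 1, with $m>n$. Therefore $\Phi=\Phi(t,x)$ in (9). ∎

## 4. Classification of equations with $k=2$ and $k=3$

We first find the normalizer of $\mathfrak a$ in the planar vector fields.

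In rows 1 and 2 with $m\ge1$, the condition $[V,W]\subset W$ forces
$$V=\xi(x)\partial_x+\big(a(x)u+b(x)\big)\partial_u.\tag{10}$$
If $\xi=0$, then $aW\subset W$, so $a$ is constant. In row 2 we also have $b\in W$.

In the other rows we select the point fields in $\mathfrak a+\mathcal X+\mathcal C$. If $d\ge2$, the function $\Phi$ in such a field cannot involve the $\kappa_j$. If $d=1$, it is affine in $w$. Modulo $\mathfrak a$, the normalizer is therefore spanned by the following fields.

* Row 3: all $\xi(x)\partial_x$.
* Row 4: $u\partial_u$ and $e_\nu$; $x\partial_x$ if $\nu=m$; $u\partial_x$ if $\nu=m=1$.
* Row 5 with $\nu=m$: $x\partial_x$.
* Rows 6 and 10: $u\partial_u$.
* Row 7: $u\partial_u$ and $e_m$; $u\partial_x$ if $m=1$.
* Row 8: $e_m$.
* Rows 13 and 17: $h_1$.

All the remaining algebras are self-normalizing. Since $H\notin\mathfrak a$, relations (6) and (7) show that $Z$ and $Y$ are not in $\mathfrak a$.

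### 4.1. The case $k=2$

In Table 2, $Z$ is any nonzero multiple of the listed field and $\mathfrak b=\mathfrak a+\langle Z\rangle$. The invariant $I$ of $\mathfrak a$ is the constant multiple of the listed function for which $Z(I)=1$. A plus sign means that $m$ increases by one. For $\mathfrak b$, the formulas of row 4 are also used with $m=0$, and those of row 5 with any $p$ of degree $m\ge1$.

**Table 2.**

| Row of $\mathfrak a$ | $Z$ | $I$ | Row of $\mathfrak b$ |
|---|---|---|---|
| 1; 2, with $W=W_p$ | $\partial_x$ | $x$ | 4; 5 |
| 3 | $\partial_x$ | $x$ | as in row 3, without the invariant $x$ |
| 1 with $m\ge1$; 4 | $u\partial_u$ | $\ln w$ | 2; 5 |
| 1 with $m\ge1$ | $b(x)\partial_u\notin W$ | $w/Lb$ | $1^+$ |
| 4 | $e_\nu$ | $w$ | $4^+$ |
| 4 with $W=P_m$ | $h_\alpha\ (\alpha\ne m)$; $h_m$; $h_m+e_m$ | $\ln\rho_{\mathfrak b}$ | 6; 7; 8 |
| 4 with $W=P_1$ | $J+\alpha h_1$ | $\theta$ | 13 |
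| 5 with $W=P_m$ | $x\partial_x$ | $\ln\kappa$ | 9 |
| 6; 7; 10 | $u\partial_u$ | $\ln\kappa$ | 9; 9; 11 |
| 7; 8 | $e_m$ | $w$; $\ln\kappa$ | $6^+$ |
| 7 with $m=1$ | $J$ | $\theta$ | 14 |
| 13; 17 | $h_1$ | $\ln\kappa$ | 14; 18 |

**Theorem 2.** *Up to point equivalence, the equations admitting an algebra with $k=2$ are*
$$u_t=E+\int_0^Ie^{-s\Lambda}\zeta\,ds+e^{-I}N_{\mathfrak b}\Psi,\qquad \Lambda=1+\operatorname{ad}Z,\tag{11}$$
*with data from Table 2. Here $E\in\mathcal X$ satisfies $\Lambda E\in\mathfrak a$, the element $\zeta$ lies in the centre of $\mathfrak a$, and $\Psi$ is a differential invariant of $\mathfrak b$.*

*Proof.* We first normalize $Z$. If $\mathfrak a=0$, and in row 3, we straighten it to $\partial_x$. A field (10) becomes $\partial_x$ if $\xi\ne0$, and then $W=W_p$. If $\xi=0$, it becomes $au\partial_u$ or $b\partial_u$.

In rows 4 and 7 with $W=P_1$, the field $Z$ is linear, and we use its real Jordan form. In the other cases of these rows, $Z\equiv ax\partial_x+bu\partial_u+ce_\nu$, where $\nu=m$ in row 7. The substitution $u\mapsto u+c'x^\nu$ removes $c$ unless $b=a\nu$, and a scaling of $u$ rescales $c$. In the remaining rows the normalizer is at most one-dimensional modulo $\mathfrak a$. This gives Table 2.

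Now write $H=E+C$ with $E\in\mathcal X$ and $C\in\mathcal C$. Condition (6) reads $\Lambda E+\Lambda C\in\mathfrak a$, and $\Lambda C\in\mathcal C$. If $Z\in\mathcal C$, then $[Z,E]\in\mathcal C$, so $E=0$ by Lemma 3. For every other $Z$ in Table 2, formula (4) gives $[Z,\mathcal X]\subset\mathcal X+\mathfrak a$, so $\Lambda E\in\mathfrak a$ by Lemma 3. In both cases $\zeta=\Lambda C$ lies in $\mathfrak a\cap\mathcal C$, which is the centre of $\mathfrak a$.

By (4) and $Z(I)=1$, the integral in (11) is a solution of $\Lambda C=\zeta$ in $\mathcal C$. Also, $\Lambda C=0$ holds exactly when $e^IC$ commutes with $\mathfrak b$. This proves (11). The converse follows from Lemma 2. ∎

### 4.2. The case $k=3$

**Theorem 3.** *Up to point equivalence, the equations admitting an algebra with $k=3$ are those of Table 3. Here $c$ is a constant and $\Theta$ is an arbitrary function of the listed arguments. In case (a), $c=0$ unless $m=1$.*

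**Table 3.**

| | $\mathfrak a$ | $Z$; $Y$ | $H$ | Arguments of $\Theta$ |
|---|---|---|---|---|
| a | $P_m$, $m\ge0$ | $-h_{(m-1)/2}$; $\partial_x$ | $x^2u_1-(m-1)xu+cx+u_m^{-1}\Theta$ | $u_ju_m^{-(2j-m+1)/(m+1)}$, $j>m$ |
| b | $0$ | $-u\partial_u$; $\partial_u$ | $-u^2+u_1^2\Theta$ | $x$; $u_j/u_1$, $j\ge2$ |
| c | $\partial_u$ | $x\partial_x$; $e_1$ | $-xu_1^2+cu_1+x^{-1}\Theta$ | $x^ju_j$, $j\ge2$ |
| d | $P_m,u\partial_u$ | $-h_{(m-1)/2}$; $\partial_x$ | $x^2u_1-(m-1)xu+u_m^{m+2}u_{m+1}^{-m-1}\Theta$ | $u_ju_m^{j-m-1}u_{m+1}^{m-j}$, $j>m+1$ |
| e | row 3 | $-x\partial_x$; $\partial_x$ | $x^2u_1+u_1\kappa^{-1}\Theta$ | $\kappa_j\kappa^{-1-j/2}$, $j\ge1$ |
| f | $e^x\partial_u,\partial_x$ | $-u\partial_u$; $\partial_u$ | $-w^2+(Dw)^2\Theta$, $w=u_1-u$ | $D^jw/Dw$, $j\ge2$ |
| g | $P_1,\partial_x$ | $\frac12h_{-1}$; $e_1$ | $-uu_1+u_2\Theta$ | $u_ju_2^{-(j+1)/3}$, $j\ge3$ |
| h | $P_2,\partial_x$ | $\frac12x\partial_x$; $e_2$ | $-\frac12u_1^2+cu_2+u_3^{2/3}\Theta$ | $u_ju_3^{-j/3}$, $j\ge4$ |
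| i | $P_1,\partial_x,h_1$ | $-u\partial_u$; $e_1$ | $-uu_1+u_2^5u_3^{-3}\Theta$ | $u_ju_2^{j-3}u_3^{2-j}$, $j\ge4$ |
| j | $P_2,\partial_x,h_2$ | $-u\partial_u$; $e_2$ | $-\frac12u_1^2+u_3^6u_4^{-4}\Theta$ | $u_ju_3^{j-4}u_4^{3-j}$, $j\ge5$ |

Families (g) and (i) are the known generalizations of the Burgers equation discussed in [8].

*Proof.* By (6) and (7), the elements $H,Z,Y$ define a homomorphism $sl(2)\to\operatorname{Out}\mathfrak a$. In particular, if $Y$ commutes with $\mathfrak a$, then $Z$ induces an inner derivation. We first determine $\mathfrak a$, $Z$ and $Y$.

For $\mathfrak a=0$, the two planar realizations of $[Z,Y]=Y$ give (a) with $m=0$, and (b). Row 3 gives (e).

Consider rows 1 and 2 with $m\ge1$, and suppose that $Y$ has $\xi\neq0$ in (10). In row 2, first take $b=0$ in both fields and replace $Y$ by $[Z,Y]$, so that $[Z,Y]=Y$ exactly. Make $Y=\partial_x$. After a shift of $x$,
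$$Z=-x\partial_x+(au+b)\partial_u,\qquad a=\text{const},\quad b'\in W.$$
The space $W$ is invariant under $D$ and $xD$, so $W=P_m$. In row 2 this gives (d). In row 1, $Z$ must be traceless on $W$, so $a=-(m-1)/2$. Then $b\equiv cx^m$ is removed by $u\mapsto u+c'x^m$, which gives (a).

If $Y$ has $\xi=0$, we are in row 1, and $Y\equiv[Z,Y]$ gives $Y=b\partial_u$. Hence both $Y$ and $Z$ commute with $W$. For $m\ge2$ the planar fields commuting with $W$ form an abelian algebra, which contradicts (7). For $m=1$, make $W=\langle\partial_u\rangle$ and take $b$ as the new $x$. Shifts of $x$ and $u$ then give (c).

Among rows 4–19, only rows 4 and 7 have a normalizer that is non-abelian modulo $\mathfrak a$. There we may take $Y=e_\nu$ and $Z=ax\partial_x+bu\partial_u$, with $a\nu-b=1$.

If $\nu=0$, then $Y$ commutes with $\mathfrak a$, so $u\partial_u$ induces an inner derivation. This forces $m=1$ and gives (f).

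If $\nu\ge1$, then $\operatorname{ad}Y$ maps every listed generator of $\mathcal X$ into $\mathfrak a+\langle x^\nu\rangle$, with the two exceptions
$$[e_1,uu_1]=u+xu_1,\qquad [e_2,u_1^2]=2xu_1.$$
So $[Y,H]\equiv2Z$ requires $\nu=m\le2$ and determines $Z$. This gives (g)–(j).

It remains to find $H$. In each case, the function $H^0$ obtained by putting $c=\Theta=0$ normalizes $\mathfrak a$ and satisfies (6) and (7). The difference $H'=H-H^0$ therefore satisfies
$$[Y,H']\equiv0,\qquad [Z,H']\equiv-H'.$$
Its class in the finite-dimensional $sl(2)$-module $\operatorname{Out}\mathfrak a$ is killed by the raising operator and has negative weight. So this class is zero, and we may take $H'\in\mathcal C$.

The centre $\mathfrak z$ of $\mathfrak a$ is zero or an irreducible $sl(2)$-module in all ten cases. Changing $H'$ by an element of $\mathfrak z$, we may assume that it lies in the generalized eigenspace of $\operatorname{ad}Z$ for the eigenvalue $-1$. Then $\zeta_1=[Y,H']\in\mathfrak z$ has weight $0$, and $\zeta_2=\Lambda H'\in\mathfrak z$ has weight $-1$. Since $[Y,\zeta_2]=[Z,\zeta_1]=0$, we get $\zeta_2=0$.

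If $\dim\mathfrak z\ge2$, we remove $\zeta_1$ by adding to $H'$ a central element of weight $-1$. The cases with $\dim\mathfrak z=1$ are (a) with $m=1$, (c) and (h). There we remove $\zeta_1$ by subtracting $cx$, $cu_1$ and $cu_2$, respectively.

Now $H'$ commutes with $\mathfrak a$ and $Y$ and has weight $-1$. The coefficient of $\Theta$ in Table 3 has the same properties. By (4), their quotient is an invariant of $\mathfrak a+\langle Z,Y\rangle$, that is, a function of the listed arguments. The converse follows from Lemma 2. ∎

Theorems 1–3 and Corollary 1 cover every equation (2). If the equation is not linearizable, its maximal invariance algebra is one of the algebras just described. For special values of the arbitrary functions, a listed algebra may be contained in a larger listed one. We have not used the residual equivalence transformations to normalize the constants.

## 5. Quasilinear equations with maximal symmetry

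From now on $n\ge3$. Each $\kappa_j$ is affine in its highest derivative $u_{d+j}$. The functions $E$, $N$ and the additional invariant have order less than $\max(d,2)$. Hence, for $n\ge d$, equation (9) belongs to class (1) exactly when $\Phi$ is affine in its last argument $\kappa_{n-d}$, with nonzero coefficient. The next lemma shows that there are no other nonlinear cases.

**Lemma 4.** *If (9) is quasilinear of order $n$ and is not linear, then $n\ge d$. Moreover, $r\le n-1$ in rows 1 and 2, $r\le n$ in rows 3, 4, 5 and 7, and $r\le n+1$ in all other rows.*

*Proof.* Suppose that $n\le d$ in row 1, 2, 4 or 5. Then $d\ge3$, so $E$ is linear. Also $\Phi=A\kappa+B$, with coefficients depending at most on $t$ and $x$, so $N\Phi$ is linear. Thus $n>d$ in these rows.

Suppose that $n<d$ in another row. Then $H=E+cN$, where $c$ depends at most on $t$ and the additional invariant. Whenever $N$ has order at least two, its dependence on its highest derivative is through an exponential, or through a power other than $0$ and $1$ of an affine function. The only terms of $E$ that can have order at least two are logarithms, and they occur only when $N$ has order zero. So $H$ is not quasilinear of order $n$.

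The bounds on $r$ now follow from the values of $d$. ∎

### 5.1. Point symmetries

**Theorem 4.** *An equation (1) of order $n\ge3$ that is not locally point equivalent to a linear equation has at most $n+3$ independent point symmetries. Equality holds exactly for the equations point equivalent to one of*
$$u_t=u_{n-1}^{\beta}\,u_n,\qquad\beta\ne0,\tag{12}$$
$$u_t=e^{u_{n-1}}u_n,\tag{13}$$
$$u_t=u_{n-2}^{-2n/(n-1)}\Big(u_n-\frac{n}{n-1}\,\frac{u_{n-1}^2}{u_{n-2}}\Big),\tag{14}$$
$$u_t=u_2^{-4/3}\Big(u_4-\frac53\,\frac{u_3^2}{u_2}\Big)\qquad(n=4).\tag{15}$$
*These equations are pairwise inequivalent. Their maximal invariance algebras are spanned by $\partial_t$ and the following fields:*

* *for (12): $P_{n-1}$, $\partial_x$, $nt\partial_t+h_{n-1}$, $\beta t\partial_t-u\partial_u$;*
* *for (13): $P_{n-1}$, $\partial_x$, $nt\partial_t+h_{n-1}$, $t\partial_t-e_{n-1}$;*
* *for (14): row 10 with $m=n-2$, and $2nt\partial_t+(n-1)u\partial_u$;*
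* *for (15): row 17, and $4t\partial_t+3u\partial_u$.*

*Proof.* By Corollary 1 the symmetry algebra has finite dimension $r+k$. If $k\le1$, Lemma 4 gives $r+k\le n+2$.

Let $k=3$. Lemma 4 and Table 3 give $r\le n-1$, except possibly in (e), (h), (i) with $n=3$ and in (j) with $n=4$. In these exceptional cases $\Theta$ is a nonzero constant, and the equation is not quasilinear. So again $r+k\le n+2$.

Let $k=2$. Then $r+k\le n+3$, with equality only if $r=n+1$ and $d=n$. By Lemma 4 and Table 2, this leaves rows 6 and 8 with $m=n-1$, row 10 with $m=n-2$, and row 17 with $n=4$. In each of them
$$H=E+BN+AN\kappa,$$
where $A\ne0$ and $B$ are constants. Modulo $\mathfrak a$, the field listed in Table 2 acts diagonally on these terms, with the following eigenvalues.

| Row | on $N\kappa$ | on $N$ | on $\mathcal X$ |
|---|---|---|---|
| 6 | $-n/(m-\alpha)$ | $-m/(m-\alpha)$ | $0$; also $-1$ if $\alpha=0$ |
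| 8 | $n$ | $m$ | $0$ |
| 10 | $-2n/(m+1)$ | $-2m/(m+1)$ | $0$ |
| 17 | $-8/3$ | $-4/3$ | $0$ |

In each row the first eigenvalue differs from the others. Hence (6) forces $H\equiv AN\kappa$. Scalings of $t$ and $u$ give (12)–(15), with $\beta=-n/(m-\alpha)$. By (5), these equations admit the stated fields.

Next we check that they are not linearizable. By (3), point linearizability requires $F$ to have order at most one. Contact linearizability requires $F^{-1/n}$ to have order at most two and to be affine in $u_2$. This rules out both kinds of linearization, apart from two cases.

The first is (12) with $n=3$ and $\beta=-3$. It is linearized by the Legendre transformation, but not by a point transformation.

The second is (14) with $n=3$. Interchanging $x$ and $u$ turns it into the Schwarzian KdV equation $u_t=u_3-\frac32u_2^2/u_1$. By (3), a contact transformation linearizing this equation has $X=X(t,x)$, and hence $U=U(t,x,u)$. The equation would then be polynomial in the derivatives, which it is not.

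Thus the stated algebras are maximal. Finally, a point transformation changes each $u_j$, $j\ge2$, by an affine substitution with coefficients of lower order. By (3), it multiplies $F$ by a function of order at most one. So the dependence of $F$ on $u_{n-1}$ determines $\beta$ and separates (12), (13) and the pair (14), (15). The exponent of $u_2$ separates (14) from (15). ∎

### 5.2. Contact symmetries

Here all objects are holomorphic, as in [7]. Over $\mathbb C$, Lie's list of point algebras is Table 1 with complex parameters, some rows becoming redundant. The preceding proofs apply without change.

We use a further theorem of Lie; see [11, Tables 4 and 5] and [13]. A finite-dimensional algebra of contact fields is locally contact equivalent to a point algebra or to one of
$$\mathfrak k_6=\langle1,x,x^2,u_1,xu_1,u_1^2\rangle,\qquad \mathfrak k_7=\mathfrak k_6+\langle u\rangle,\qquad\mathfrak k_{10}.$$
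The last is the simple algebra of contact symmetries of $u_3=0$, and it contains the other two. The three algebras have fundamental invariants $\kappa$ of orders $5$, $6$ and $9$, with $\kappa=D^2(u_3^{-2/3})$ for $\mathfrak k_6$. Their invariant forms $\rho\,dx$ are given by
$$\rho=u_3^{1/3},\qquad \rho=R_5^{1/2}/u_3,\qquad \rho=R_7^{1/4}/u_3,$$
where $R_j$ is a polynomial of order $j$ that is affine in $u_j$.

**Theorem 5.** *A holomorphic equation (1) of order $n\ge3$ that is not locally contact equivalent to a linear equation has at most $n+3$ independent contact symmetries. Equality holds exactly for the equations contact equivalent to (12) with $(n,\beta)\ne(3,-3)$, to (13), to (14), or to*
$$u_t=D^2\big(u_3^{-2/3}\big)\qquad(n=5).\tag{16}$$

*Proof.* The symmetry algebra is finite-dimensional by [7]. Lemmas 1 and 2 hold for contact fields with the same proofs. In (4), the factor $\eta_u-\xi_uu_1$ becomes $\phi_u$, where $\phi$ is the characteristic.

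We add $\mathfrak k_6$, $\mathfrak k_7$ and $\mathfrak k_{10}$ to Table 1. They preserve $u_3=0$, so their elements satisfy $V(u_3)=(\phi_u-3D\xi)u_3$. Hence we may take $N=u_3/\rho^3$. The last step in the proof of Lemma 3, applied to the module $\langle x,u_1\rangle$ generating the nilradical, gives $\mathcal X=\langle u\rangle$ for $\mathfrak k_6$ and $\mathcal X=0$ for $\mathfrak k_7$. For $\mathfrak k_{10}$ we also have $\mathcal X=0$. The function $N$ is $1$ or contains a negative power of $R_5$ or $R_7$. So the proof of Lemma 4 gives $r\le n+1$ for the three new rows.

Let $k\ge1$, and put $\mathfrak a_+=\mathfrak a+\langle Z,Y\rangle$, omitting fields that are absent. Suppose $\mathfrak a_+$ is equivalent to a point algebra. Then by (8) all symmetries become point symmetries, and Theorem 4 applies. The Legendre transformation maps row 17 to row 10 with $m=2$. Hence (15) is contact equivalent to (14).

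Otherwise $\mathfrak a_+$ is one of the three new algebras. The quotient $\mathfrak a_+/\mathfrak a$ is solvable, while $\mathfrak k_6$ and $\mathfrak k_{10}$ are perfect. So $\mathfrak a$ is also one of the three, and either $k=1$, or $k=2$ and $\mathfrak a=\mathfrak k_6$. Thus $r+k\le n+3$, with equality only for $\mathfrak a=\mathfrak k_6$, $k=2$ and $n=5$.

In that case $H\equiv A\kappa+cu$. The field $u\partial_u$ has eigenvalues $-5/3$ and $0$ on the two terms, so (6) gives (16).

Let $k=0$, and suppose that $r\ge n+2\ge5$. Outside rows 1 and 2, an algebra of this dimension has no invariant of order at most one. It is therefore transitive on the space $(x,u,u_1)$. We repeat the proof of Theorem 1 in this space. In place of $\mathfrak s(t)$ we use the pair consisting of the isotropy algebra and the hyperplane of elements tangent to the contact plane. This gives a contact transformation making $\mathfrak a_t$ independent of $t$. Lemma 4 then gives $r\le n+1$, a contradiction.

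In rows 1 and 2, Darboux's theorem with parameter $t$ lets us make two independent commuting characteristics in $W$ equal to $1$ and $x$. The commutation relations with these two force the other generators to have the forms $f(t,x)$ and $u+b(t,x)$. They are point fields, and Lemma 4 again gives a contradiction.

Finally, the listed equations have $n+3$ symmetries. They are not contact linearizable, by the test in the proof of Theorem 4. ∎

### 5.3. Fourth-order equations

**Corollary 2.** *A fourth-order equation (1) that is not point linearizable has at most seven independent point symmetries, with equality exactly for (12)–(15). It is given by Theorems 1–3, with $\Phi$ affine in its fourth-order argument and with $\mathfrak a$ in one of the following rows:*

* *rows 1, 4, 6, 8 with $m\le3$;*
* *rows 2, 5, 7, 9, 10 with $m\le2$;*
* *row 11 with $m\le1$;*
* *rows 3, 13, 14, 15, 17.*

This follows from Lemma 4 and Theorem 4.

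**Example 1.** Take $\mathfrak a=P_3+\langle\partial_x\rangle$ in Theorem 2. The choices $Z=u\partial_u$ and $Z=\frac14h_3$ give
$$u_t=\frac{u_4}{u_3}+c_1\ln u_3+c_2x^3\qquad\text{and}\qquad u_t=\Psi(u_3)\,u_4.$$
Both equations admit six-dimensional solvable algebras.

**Example 2.** Row 15 with $\epsilon=\sigma=1$ gives the curve diffusion flow on the sphere, $u_t=-N\mathcal D^2\kappa$. It is quasilinear of order four and admits $so(3)$. Case (e) of Table 3 gives
$$u_t=x^2u_1+u_1\,S[u_1]^{-5/2}\,DS[u_1],$$
which admits $sl(2,\mathbb R)\oplus sl(2,\mathbb R)$. Theorems 2 and 4 of [1] exclude these two algebras, so those statements need correction.

## 6. Concluding remarks

We have obtained normal forms for all analytic evolution equations with point symmetries, in every order and every dimension of the algebra. For non-linearizable quasilinear equations of order $n\ge3$, the largest dimension is $n+3$, and all extremal equations are now known. The contact result is proved over $\mathbb C$. A list of its real forms would require the real contact algebras of [13]. We have not considered the quasi-local symmetries studied in [1].
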